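\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,square]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bun}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\Eq}{\mathcal E}
\newcommand{\Bud}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\df}[1]{\emph{#1}}
\DeclareMathOperator{\dist}{dist}

\title[Fairness and incentives in large markets]{The limits of fairness and incentives in large assignment markets}
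\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a large market reconciles strategy-proofness, envy-freeness and ex-ante efficiency in random assignment, and we show that it does not. With three or more categories of objects, there is a fixed finite list of type distributions such that every strategy-proof and envy-free mechanism wastes a fixed amount of utility per agent under one of them, however large the market. The same holds along replica economies. We then find the exact boundary. Suppose that, with $N$ agents, envy is at most $\alpha_N$ per unit of difference in preferences, and the gain from misreporting is at most $\beta_N$ per unit of misrepresentation. Asymptotic efficiency under all priors with unique favorite objects is attainable if and only if $N(\alpha_N+\beta_N)\to\infty$. Either bound may be zero. The mechanisms that attain this threshold are exactly feasible in general combinatorial assignment, accept arbitrary expected-utility preferences, and use no information about the prior. The impossibility rests on an envelope theorem for groups of identical agents that requires no continuity, anonymity or non-bossiness.
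\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the allocation of indivisible goods by lottery, without money, among many agents whose preferences are private. A designer would like the outcome to be efficient ex ante, would like no agent to prefer another's lottery, and would like truthful reporting to be a dominant strategy. By a theorem of \citet{Zhou}, she cannot have all three. The standard response is that the conflict fades in a large market, where no individual has much influence on the terms that she faces.

\citet*{EEV} give a version of this response for combinatorial assignment with exact feasibility. Their mechanism is Pareto optimal, approximately envy-free and approximately incentive compatible. It works with a fixed finite set of types, it takes the limiting type distribution as an input, and its guarantees on envy and incentives apply near that distribution. Two questions remain. Can fairness and incentives be made exact, if we accept a vanishing loss of efficiency? And what can be achieved by a designer who knows neither the types that are present nor their distribution?

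The answer to the first question is no. Consider any market with at least three categories of objects, in which agents may report any von Neumann--Morgenstern utility function. We construct finitely many type distributions, independent of the population size $N$, with the following property. For every large $N$, every strategy-proof and envy-free mechanism has, under one of these distributions, an outcome that can be Pareto improved by a fixed amount per agent. The distributions may have finite support or bounded densities on a segment of types, and random sampling may be replaced by replication. The designer may know the list in advance. Thus the tension identified by Zhou survives in the limit, at full order of magnitude, once fairness is taken to mean the absence of envy.

The answer to the second question is that the designer can come very close. We measure envy per unit of difference between the two agents' utility functions, and the gain from a false report per unit of difference between the report and the truth. Let $\alpha_N$ and $\beta_N$ bound these two ratios at every profile. Asymptotic efficiency under all priors with unique favorite objects is attainable if and only if
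\[
N(\alpha_N+\beta_N)\longrightarrow\infty .
\]
The divergence may be arbitrarily slow, and the whole allowance may be spent on either requirement. So there are exactly strategy-proof mechanisms whose envy is barely larger than $1/N$, and exactly envy-free mechanisms whose manipulability is barely larger than $1/N$. They are defined for general combinatorial assignment, every realization is feasible, and they do not depend on the prior. We make no assumption that equilibrium is unique or regular.

The idea behind the impossibility is that envy-freeness extends individual incentive constraints to groups. Under strategy-proofness, a small change in one agent's type has a small effect on her utility. We show that, if the mechanism is also envy-free, the same bound holds when any number of identical agents change type together. A group of this kind can be a fixed fraction of the population. It can therefore move market-clearing prices, and a slight change in its preferences can destroy the equilibrium that the mechanism was using. An approximately efficient and fair mechanism must then jump to another equilibrium, and the group's utility jumps with it.

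The difficulty lies in the statement about groups. Moving the members one at a time gives a bound that grows with their number, and is useless. A mechanism may be discontinuous exactly where reports coincide, as a second-price auction is, so one cannot pass to derivatives. We obtain a bound independent of the size of the group by an induction that compares the mechanism's behavior across infinitely many scales.

\section{Related Literature}

\citet{HZ} introduced the pseudomarket, whose outcomes are efficient and envy-free. \citet{ColeTao} and \citet{EEV} prove that efficient and envy-free lotteries exist in more general assignment problems. We use the feasibility model of the latter paper and enlarge its type space.

The closest impossibility results concern ordinal mechanisms with one copy of each object. \citet{BM} and \citet{Nesterov} show that strategy-proofness and envy-freeness conflict with ex-post efficiency. \citet{ShendePurohit} and \citet{BasteckEhlers} show that they conflict even with giving everyone her first choice when first choices are distinct. \citeauthor{BasteckEhlers} also bound the probability of that outcome under a condition of non-wastefulness. These proofs alternate incentive constraints with no-envy constraints, a device that we also use. They exploit the equalities that stochastic dominance imposes on an ordinal mechanism, and they do not apply to mechanisms that respond to intensities. Our result covers all cardinal mechanisms, holds the set of objects fixed as the population grows, and asks only for approximate efficiency.

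Two results in other models are similar in spirit. \citet{BarberaJackson} show that strategy-proof exchange remains inefficient in large economies under individual rationality, anonymity and non-bossiness. \citet{GoldbergHartline} show that auctions for digital goods cannot be truthful, envy-free and competitive for revenue, although they can be if either of the first two requirements is slightly relaxed.

On the positive side, \citet{RobertsPostlewaite} and \citet{HMPY} obtain vanishing gains from manipulation near regular economies. \citet{AzevedoBudish} derive an interim guarantee from envy-freeness. For ordinal preferences, \citet{KojimaManea}, \citet{CheKojima}, \citet{LiuPycia} and \citet{NTV} establish several senses in which the three requirements become compatible in large markets. \citet{Nguyen} identifies the conditions on supply that this needs, and gives a sharp incentive bound for ordinal mechanisms that are exactly efficient and envy-free.

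The closest precedent for our strategy-proof mechanism is \citet{Hashimoto}. He approximates a given mechanism for an infinite market by feasible and ex-post incentive compatible finite mechanisms, and so obtains asymptotic efficiency and fairness. \citet{Kovalenkov} approximates Walrasian outcomes with strategy-proof rules that are approximately feasible. Our contribution on this side is a single sequence of mechanisms that serves every prior, is exactly feasible when nothing may be discarded, and has the best possible order of envy. We balance it by a device related to the rebates of \citet{Bailey} and the pairwise exchanges of \citet{ShendePurohit}.

\section{The Model}

\subsection{Notation and Primitives}

There is a finite set $\bun$ of $m\ge2$ \df{bundles} and a nonnegative integer matrix $R$, whose column $R_s$ lists the resources in bundle $s$. With $N$ agents and an integer supply vector $B$, a deterministic allocation $(s_1,\dots,s_N)$ is \df{feasible} if $\sum_iR_{s_i}=B$. Let $\Delta$ be the set of lotteries on $\bun$. A profile $x\in\Delta^N$ is \df{implementable} if it is the profile of marginals of a lottery over feasible allocations. The \df{unit-demand} model is the case in which $R$ is the identity matrix.

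A \df{type} is a von Neumann--Morgenstern utility function, normalized to lie in
\[
\U=\{u\in[0,1]^{\bun}:\ \min\nolimits_su(s)=0,\ \max\nolimits_su(s)=1\}.
\]
We write $\norm{\cdot}$ for the maximum norm and $|\cdot|$ for the Euclidean norm.

\subsection{A large economy}

A \df{growing market} specifies, for each $N$ in an infinite set of integers, a supply $B_N$ that admits a feasible allocation. We require that $B_N/N\to\sigma$, where $\sigma=R\bar x$ for some strictly positive $\bar x\in\Delta$. In the unit-demand model, this says that each category has a positive limiting share of the supply.

A \df{prior} is a Borel probability measure $\mu$ on $\U$. The set $\M$ of priors is compact in the Wasserstein metric $\rho$ associated with $\norm{\cdot}$. A prior has \df{unique favorites} if almost every type has a single best bundle. The empirical distribution of a profile $u\in\U^N$ is denoted by $\mu_u$.

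\subsection{Definitions}

A \df{mechanism} assigns an implementable profile $x(u)$ to every $u\in\U^N$. When we speak of probabilities, mechanisms are understood to be Borel measurable.

\begin{definition}
Let $\alpha,\beta\ge0$. A mechanism is an \df{$(\alpha,\beta)$-mechanism} if, for all profiles $u$, agents $i,j$ and reports $u_i'$,
\begin{align*}
u_i\cdot x_j(u)-u_i\cdot x_i(u)&\le\alpha\norm{u_i-u_j},\\
u_i\cdot x_i(u_i',u_{-i})-u_i\cdot x_i(u)&\le\beta\norm{u_i-u_i'}.
\end{align*}
It is \df{envy-free} if one can take $\alpha=0$, and \df{strategy-proof} if one can take $\beta=0$.
\end{definition}

Types are at distance at most one. Hence an $(\alpha,\beta)$-mechanism is $\alpha$-envy-free and $\beta$-incentive compatible in the usual additive sense, at every profile.

\begin{definition}
The \df{loss} of an implementable $x$ at the profile $u$ is
\[
\max\Big\{\frac1N\sum_iu_i\cdot(x_i'-x_i):\ x'\text{ implementable},\ u_i\cdot x_i'\ge u_i\cdot x_i\text{ for all }i\Big\}.
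\]
A sequence of mechanisms is \df{asymptotically efficient under $\mu$} if its loss converges to zero in probability when types are drawn independently from $\mu$.
\end{definition}

The loss is zero exactly when $x$ is Pareto optimal.

\subsection{Applications}

Our negative result needs the market to offer a choice among three kinds of bundles. A growing market \df{has three classes} if $\bun$ can be partitioned into sets $\bun_a,\bun_b,\bun_c$ with two properties. First, for each $N$, the number of agents assigned to each set is the same in all feasible allocations. Second, the three population shares converge to positive limits $\sigma_a,\sigma_b,\sigma_c$.

A unit-demand market with $m\ge3$ has three classes: let $\bun_a$ and $\bun_b$ be single categories. A multi-period market with at least three categories has three classes, defined by the first-period object. In course allocation, take two courses that meet at the same hour, and classify schedules by whether they contain the first, the second or neither. This gives three classes whenever all three kinds of schedule are admissible.

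In such a market, let
\[
u(t)=\one_{\bun_a}+t\,\one_{\bun_b},\qquad 0<t<1 .
\]
These types agree on the ranking of the classes, and differ only in the value of the middle one.

\section{Exact fairness and exact incentives}

Our first result applies to every mechanism whose two errors are of order $1/N$. The case $L=0$ is that of strategy-proof and envy-free mechanisms. Call $\omega\in[0,1]^N$ \df{$\epsilon$-uniform} if its empirical distribution function is everywhere within $\epsilon$ of the uniform one.

\begin{theorem}\label{thm:lower}
Fix a growing market with three classes, and let $L\ge0$. There exist $\epsilon>0$, an integer $N_0$, and continuous increasing maps $\tau_1,\dots,\tau_K:[0,1]\to(0,1)$ with Lipschitz inverses, for which the following holds. If $N\ge N_0$, $\alpha+\beta\le L/N$, and $\omega\in[0,1]^N$ is $\epsilon$-uniform, then every $(\alpha,\beta)$-mechanism has loss greater than $\epsilon$ at one of the $K$ profiles
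\[
\big(u(\tau_k(\omega_i))\big)_{i=1}^N,\qquad k=1,\dots,K.
\]
\end{theorem}

The freedom to choose $\omega$ lets us cover the usual models of a large economy.

\begin{corollary}\label{cor:lower}
In the setting of Theorem~\ref{thm:lower}, the following hold for all large $N$ and all $(\alpha,\beta)$-mechanisms with $\alpha+\beta\le L/N$.
\begin{enumerate}
\item There are $K$ fixed priors with finite support such that, under one of them, the loss exceeds $\epsilon$ with probability at least $1/(2K)$.
\item The same is true for $K$ fixed priors with bounded densities on the segment $\{u(t)\}$.
\item There are $K$ fixed profiles of some size $n_0$ such that, when $n_0$ divides $N$, the loss exceeds $\epsilon$ at the $(N/n_0)$-fold replica of one of them.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $n_0>1/\epsilon$. For (3), let $\omega$ repeat the points $(i-\frac12)/n_0$, $i\le n_0$, equally often. For (1), draw the $\omega_i$ independently and uniformly from these points. For (2), draw them uniformly from $[0,1]$. In the last two cases, $\omega$ is $\epsilon$-uniform with probability at least $1/2$ once $N$ is large. On that event, the loss exceeds $\epsilon$ at one of the $K$ profiles.
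\end{proof}

With three objects, the whole type space $\U$ is a closed curve. Part (2) then shows that assuming a density for the prior is no remedy.

The main step in the proof is the following envelope theorem. It holds in any market, and makes no use of feasibility or efficiency.

\begin{proposition}\label{prop:clones}
Fix an $(\alpha,\beta)$-mechanism. Let $u^0+th$, for $t$ in an open interval $I$, be types with $\norm h=1$. Fix a nonempty set $A$ of agents and the reports of everyone else. If all members of $A$ have type $u^0+th$, they obtain a common utility $W(t)$, and
\[
|W(t)-W(t')|\le\big(1+|A|(\alpha+\beta)\big)\,|t-t'|\qquad(t,t'\in I).
\]
\end{proposition}

For a strategy-proof and envy-free mechanism the constant is one, whatever the size of the group. When $\alpha+\beta\le L/N$, it is at most $1+L$. This is the origin of the threshold $1/N$.

\section{Approximate fairness or approximate incentives}

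\subsection{The benchmark}

Our mechanisms approach a pseudomarket with equal incomes. Following \citet{MasColell}, we allow a common dividend to deal with satiation. Let $E\subseteq\R^{\bun}$ be the space of vectors of the form $p_s=\pi\cdot(R_s-\sigma)$, where $\pi$ is a vector of resource prices. Thus $p_s$ is the cost of bundle $s$ net of an equal share of the supply. Let $P$ be the Euclidean unit ball of $E$, and for $p\in P$ define
\[
\Bud(p)=\{x\in\Delta:\ p\cdot x\le1-|p|\},\qquad v(u,p)=\max_{x\in\Bud(p)}u\cdot x .
\]
We call $p$ an \df{equilibrium price} for $\mu$ if there is a distribution $\nu$ on $\U\times\Delta$, with first marginal $\mu$, such that $R\int x\,d\nu=\sigma$ and $x$ maximizes $u\cdot x$ on $\Bud(p)$ for $\nu$-almost every $(u,x)$. The set of equilibrium prices is $\Eq(\mu)$.

\subsection{Mechanisms}

The next result holds in every growing market, with or without three classes.

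\begin{theorem}\label{thm:upper}
Fix a growing market and nonnegative numbers $L_N\to\infty$. There exist a selection $p(\mu)\in\Eq(\mu)$, a sequence of strategy-proof $(L_N/N,0)$-mechanisms, and a sequence of envy-free $(0,L_N/N)$-mechanisms, with the following properties. For either sequence, every prior $\mu$, and all profiles $u^N$ with $\rho(\mu_{u^N},\mu)=O(1/\log N)$:
\begin{enumerate}
\item every agent obtains at least her pseudomarket utility in the limit,
\[
\liminf_{N\to\infty}\ \min_i\big[u_i^N\cdot x_i(u^N)-v(u_i^N,p(\mu))\big]\ge0;
\]
\item if $\mu$ has unique favorites, the loss converges to zero.
\end{enumerate}
The condition on $u^N$ holds almost surely when types are drawn independently from $\mu$.
\end{theorem}

The mechanisms are chosen before the prior. In general there is no continuous selection from $\Eq$, but there is always a selection that is a pointwise limit of continuous functions. The mechanisms follow these continuous functions, and become more responsive to the reports as the market grows.

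Together, the two theorems give a complete answer for the model of \citet{HZ}.

\begin{theorem}\label{thm:threshold}
Fix a growing unit-demand market with $m\ge3$, and let $\alpha_N,\beta_N\ge0$. The following are equivalent.
\begin{enumerate}
\item Some sequence of $(\alpha_N,\beta_N)$-mechanisms is asymptotically efficient under every prior with unique favorites.
\item Some such sequence is asymptotically efficient under every finitely supported prior with unique favorites.
\item $N(\alpha_N+\beta_N)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (3) fails, then $\alpha_N+\beta_N\le L/N$ for some $L$ and infinitely many $N$. Take $\bun_a$ to be a single category, so that each $u(t)$ has a unique favorite. By Corollary~\ref{cor:lower}, one of $K$ finitely supported priors has loss above $\epsilon$ with probability at least $1/(2K)$ for infinitely many $N$. So (2) fails. If (3) holds, apply Theorem~\ref{thm:upper} with $L_N=N\max\{\alpha_N,\beta_N\}$. Use the strategy-proof mechanism when $\alpha_N\ge\beta_N$, and the envy-free one otherwise. This gives (1).
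\end{proof}

\section{Discussion}

\subsection{Ordinal mechanisms}

Mechanisms that elicit only rankings are discontinuous in utilities, so their errors are better measured additively. The order $1/N$ is again a barrier. The proof is a replicated form of the three-agent arguments of \citet{BM} and \citet{Nesterov}, and it illustrates Proposition~\ref{prop:clones} in a case where no limiting argument across scales is needed.

Let there be $n$ copies of each of three objects $a,b,c$, and $N=3n$ agents. In economy~I, $2n$ agents have the ranking $abc$ and $n$ have the ranking $acb$. Economy~II is obtained by changing $n$ of the rankings $abc$ to $bac$. Fix a utility function representing each ranking.

\begin{proposition}\label{prop:ordinal}
Suppose that a sequence of ordinal mechanisms has envy at most $\alpha_N$ and gains from manipulation at most $\beta_N$, for all types consistent with the rankings. If the loss vanishes in both economies, then $\liminf N(\alpha_N+\beta_N)\ge1/4$.
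\end{proposition}

\begin{proof}
We may pass to a subsequence on which $N(\alpha_N+\beta_N)$ converges to its lower limit, and assume that this limit is finite. Agents with the same ranking have lotteries within $O(\alpha_N)$ of each other, and we may assume that these lotteries converge. In the limit, no two groups can gain by swapping probabilities. Moreover, $abc$ and $acb$ agents hold equal amounts of $a$, while $abc$ and $bac$ agents hold equal amounts of $c$.

In economy~I, everyone holds $1/3$ of $a$. The $acb$ agents cannot hold all of $c$, so the others hold some, and therefore the $acb$ agents hold no $b$. They hold $2/3$ of $c$, which leaves $1/6$ for each $abc$ agent.

In economy~II, if the $bac$ agents held some $a$, no one else could hold $b$. They would then receive $b$ with certainty, a contradiction. So each of the other groups holds $1/2$ of $a$. As before, the $acb$ agents hold no $b$. They hold $1/2$ of $c$, which leaves $1/4$ for everyone else.

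The utility function $(1,1,0)$ is a limit of types with ranking $abc$, and also of types with ranking $bac$. Hence switching between these reports changes an agent's own probability of $c$ by at most $\beta_N$, and two agents with these reports have probabilities of $c$ within $\alpha_N$. Switch the $n$ agents in turn, and follow the agent who is switching. We obtain $n(\alpha_N+\beta_N)\ge\frac14-\frac16-o(1)$.
\end{proof}

\subsection{Scope of the results}

Theorem~\ref{thm:lower} relies on agents being able to report any type on a segment, including types that nobody has. This is why it is consistent with results for a fixed finite type space, such as that of \citet{EEV}. Its distributions are supported on that segment, and it makes no claim about efficiency under priors of higher dimension. For cardinal mechanisms, the threshold concerns errors per unit of distance. We do not determine the smallest additive errors that are compatible with asymptotic efficiency.

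Theorem~\ref{thm:upper} dispenses with the finite type space and the known limiting economy of \citet{EEV}, and its guarantees on envy and incentives hold at all profiles. In exchange, efficiency is asymptotic where theirs is exact. The theorem is an existence result, and gives neither a rate for the loss nor an efficient algorithm.

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:clones}}

Identify a report $u^0+t_ih$ with the number $t_i$. For a vector $\mathbf t\in I^A$ of reports and $i\in A$, let $U_i(\mathbf t)$ be the utility of agent $i$ when her report is truthful, and let $y_i(\mathbf t)=h\cdot x_i\in[-1,1]$. The two conditions on the mechanism give
\begin{align}
U_i(\mathbf t)&\ge U_j(\mathbf t)+(t_i-t_j)\,y_j(\mathbf t)-\alpha|t_i-t_j|,\label{eq:E}\\
U_i(\mathbf t)&\ge U_i(\mathbf t')+(t_i-t_i')\,y_i(\mathbf t')-\beta|t_i-t_i'|,\label{eq:I}
\end{align}
where in \eqref{eq:I} the vectors $\mathbf t$ and $\mathbf t'$ differ only in coordinate $i$. By \eqref{eq:E}, agents with the same type have the same utility, so $W$ is well defined.

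We begin with a crude estimate. Let all coordinates of $\mathbf t$ and $\mathbf t'$ lie in an interval of length $\ell$. Change the coordinates one at a time. Use \eqref{eq:I} to follow the utility of the agent who moves, and \eqref{eq:E} to pass from one mover to the next. This gives
\begin{equation}\label{eq:crude}
|U_i(\mathbf t)-U_j(\mathbf t')|\le(|A|+1)(2+\alpha+\beta)\,\ell\qquad(i,j\in A).
\end{equation}
Thus $W$ is Lipschitz, and $U_i(\mathbf t)\to W(z)$ as $\mathbf t\to(z,\dots,z)$.

Define
\[
Y(z)=\lim_{\delta\downarrow0}\ \sup\{y_i(\mathbf t):\ i\in A,\ |t_j-z|<\delta\text{ for all }j\in A\}.
\]
We claim that, at every point $z$ where $W$ is differentiable,
\begin{equation}\label{eq:claim}
W'(z)\le Y(z)+|A|(\alpha+\beta).
\end{equation}
Since $Y\le1$, the proposition follows from \eqref{eq:claim} and the same inequality with $h$ replaced by $-h$.

We prove the claim by induction on $|A|$, for all reports of the agents outside $A$. If $|A|=1$, then \eqref{eq:I} gives $W(z)-W(t)\le(z-t)(Y(z)+\beta)$ for $t<z$, which suffices.

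Now let $|A|\ge2$. Fix one member of $A$, called agent $1$, at the report $z$. Let $g$ and $\widetilde Y$ be the functions $W$ and $Y$ for the remaining group $A'=A\setminus\{1\}$. Then $g$ is Lipschitz, $g(z)=W(z)$, and by induction
\begin{equation}\label{eq:ind}
g'(t)\le\widetilde Y(t)+(|A|-1)(\alpha+\beta)\quad\text{for almost every }t.
\end{equation}

Fix $t<z$. Choose reports $\mathbf t^n\to(t,\dots,t)$ for $A'$, and agents $j_n\in A'$, such that $y_{j_n}(z,\mathbf t^n)\to\widetilde Y(t)$. Apply \eqref{eq:E} to agents $1$ and $j_n$. Then apply \eqref{eq:I} to agent $1$, with true type $t$ and false report $z$. For large $n$,
\begin{align*}
U_{j_n}(z,\mathbf t^n)+(z-t^n_{j_n})\big(y_{j_n}(z,\mathbf t^n)-\alpha\big)&\le U_1(z,\mathbf t^n)\\
&\le U_1(t,\mathbf t^n)+(z-t)\big(y_1(z,\mathbf t^n)+\beta\big).
\end{align*}
By \eqref{eq:crude} for $A'$ and for $A$, we have $U_{j_n}(z,\mathbf t^n)\to g(t)$ and $U_1(t,\mathbf t^n)\to W(t)$. By the definition of $Y$, we have $\limsup_ny_1(z,\mathbf t^n)\le Y(z)+r(t)$, where $r(t)\to0$ as $t\uparrow z$. Take limits and use \eqref{eq:ind}. For almost every $t<z$,
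\[
g(t)+(z-t)g'(t)\le W(t)+(z-t)\big(Y(z)+|A|(\alpha+\beta)+r(t)\big).
\]

Consider the difference quotient $q(t)=(g(z)-g(t))/(z-t)$. It is bounded, because $g$ is Lipschitz, and it is locally Lipschitz for $t<z$. Since $g(z)=W(z)$, the last inequality says that
\[
(z-t)\,q'(t)=q(t)-g'(t)\ge\frac{W(z)-W(t)}{z-t}-Y(z)-|A|(\alpha+\beta)-r(t).
\]
If \eqref{eq:claim} failed, the right side would have a positive limit as $t\uparrow z$. Then $q'(t)\ge c/(z-t)$ almost everywhere near $z$, for some $c>0$. Integrating shows that $q$ is unbounded, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

In this subsection all agents have types of the form $u(t)$. We identify a profile with a vector $\mathbf t\in(0,1)^N$, and write $U_i(\mathbf t)$ for the utility that the mechanism gives agent $i$.

Our first lemma extends Proposition~\ref{prop:clones} from identical agents to agents with nearby types.

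\begin{lemma}\label{lem:rearrange}
Fix an $(\alpha,\beta)$-mechanism with $\alpha+\beta\le L/N$, and a closed interval $J\subset(0,1)$ of length $|J|$. Suppose that, for each $j$, either $t_j=t_j'$ or both $t_j$ and $t_j'$ lie in $J$. If $t_i\in J$, then
\[
|U_i(\mathbf t)-U_i(\mathbf t')|\le4(1+L)|J|.
\]
\end{lemma}

\begin{proof}
The set $A$ of agents with types in $J$ is the same in both profiles. Start from $\mathbf t$. Move the members of $A$ with the highest type down to the second highest type, then move the enlarged group down to the third highest, and so on. Finally, move all of $A$ to $\min J$.

An agent who started at the top takes part in every move. By Proposition~\ref{prop:clones}, her utility changes by at most $(1+L)|J|$ in total. By \eqref{eq:E}, her initial utility is within $(1+\alpha)|J|\le(1+L)|J|$ of $U_i(\mathbf t)$. So $U_i(\mathbf t)$ is within $2(1+L)|J|$ of the common utility of $A$ at the final profile. Starting from $\mathbf t'$ leads to the same final profile.
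\end{proof}

Next we describe the outcomes that are almost fair and almost efficient. Only the class probabilities $\xi_i=(\xi_{ia},\xi_{ib},\xi_{ic})$ matter for utility. Any profile of class lotteries with the correct totals can be implemented. Indeed, the Birkhoff--von Neumann theorem expresses it as a lottery over permutations of a fixed feasible allocation.

Let $\bar p=\sigma_a/(\sigma_a+\sigma_c)$, $d=\bar p/6$ and $T=[d,5d]$. For $p,t\in T$, define
\[
G(p)=\frac{\sigma_c}{\sigma_c+(1-p)\sigma_b},\qquad
V_p(t)=\sigma_a+p\sigma_b+\frac{\sigma_b}{1-G(p)}\,[t-p]_+ .
\]
The function $G$ takes values in $(0,1)$ and has a positive derivative. The function $V_p$ is $1$-Lipschitz, because $\sigma_b/(1-G(p))=\sigma_b+\sigma_c/(1-p)\le1$ for $p\le\bar p$. With $\kappa=\sigma_bG(d)>0$, we also have
\begin{equation}\label{eq:sep}
V_{p'}(p)-V_p(p)\ge\kappa\,|p-p'|\qquad(p,p'\in T).
\end{equation}
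To see this, note that the left side equals $\sigma_b(p'-p)$ if $p'\ge p$, and equals $\sigma_b(p-p')G(p')/(1-G(p'))$ otherwise.

One can read $p$ as the price of class $b$ when $a$ costs one and $c$ is free. Then $V_p$ is indirect utility in the pseudomarket, and \eqref{eq:sep} says that the marginal type prefers any other price to her own. The following lemma is a one-dimensional, approximate form of the familiar fact that fairness and efficiency force equal incomes when types are rich (see \citealp{AshlagiShi}).

\begin{lemma}\label{lem:limit}
Let $F$ be a continuous and strictly increasing distribution function on $T$, and let $\eta>0$. There are $\epsilon>0$ and $N_0$ with the following property. Suppose that $N\ge N_0$, that the empirical distribution function of $\mathbf t\in T^N$ is within $\epsilon$ of $F$, and that an implementable $x$ has additive envy and loss at most $\epsilon$. Then there is $p\in T$ with $F(p)=G(p)$ and
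\[
|u(t_i)\cdot x_i-V_p(t_i)|\le\eta\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $N\to\infty$ and $\epsilon\to0$. The functions $V^N(t)=\max_ju(t)\cdot x_j$ are $1$-Lipschitz, and each agent's utility is within $\epsilon$ of $V^N(t_i)$. Pass to a subsequence on which $V^N$ converges uniformly on $T$ to some $V$, and the empirical distribution of the pairs $(t_i,\xi_i)$ converges to some $\nu$. It suffices to show that $V=V_p$ for some solution of $F(p)=G(p)$.

The first marginal of $\nu$ is $F$, and the mean of $\xi$ is $\bar\xi=(\sigma_a,\sigma_b,\sigma_c)$. Every $t\in T$ occurs in the support of $\nu$. If $(t,\xi)$ is in the support, then $\xi$ gives utility $V(t)$ to type $t$, and at most $V(t')$ to any type $t'$. So there is no envy between points of the support.

The support cannot contain points $(t,\xi)$ and $(t',\xi')$ with $t<t'$ and $\xi_b,\xi_a',\xi_c'>0$. If it did, choose $r\in(t,t')$. For large $N$, there are two disjoint sets of agents of equal size, each a fixed positive fraction of the population, whose types and lotteries are close to these two points. Add a small fixed multiple of $(r,-1,1-r)$ to the class lotteries in the first set, and subtract it in the second. All these agents gain an amount bounded away from zero, and the others are unaffected. This contradicts the vanishing loss.

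Let $p$ be the infimum of the types that occur in the support with $\xi_b>0$. Points of the support with $t<p$ have $\xi_b=0$. By the previous paragraph, points with $t>p$ have $\xi_a\xi_c=0$. The first set of lotteries is the segment from $c$ to $a$, and the second is the path from $c$ through $b$ to $a$. Along each of them, the utility of every type is strictly increasing. The absence of envy therefore implies that all types below $p$ have one lottery $\xi^-$, and all types above $p$ have one lottery $\xi^+$.

As $F$ is continuous, $\bar\xi=F(p)\xi^-+(1-F(p))\xi^+$. Since $\bar\xi$ is strictly positive, $0<F(p)<1$. By the continuity of $V$, type $p$ is indifferent between $\xi^-$ and $\xi^+$. Both therefore give her the value of $\bar\xi$, which is $w=\sigma_a+p\sigma_b$. Hence $\xi^-=(w,0,1-w)$. Now $p<\bar p$ implies $w>p$, so $\xi_a^+>0$ and $\xi_c^+=0$. The total for class $c$ gives $F(p)(1-w)=\sigma_c$, which is $F(p)=G(p)$. The total for class $b$ gives $\xi_b^+=\sigma_b/(1-G(p))$. Thus $V=V_p$.
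\end{proof}

\subsubsection{The distributions}

Choose an integer $n\ge2$ so large that $h=d/n$ satisfies
\begin{equation}\label{eq:h}
(22+16L)\,h<\kappa d .
\end{equation}
Choose $\zeta>0$ such that $\zeta<G'$ and $\zeta h<\min\{G,1-G\}$ throughout $T$. Consider the subsets $Z$ of the grid $\{2d,2d+h,\dots,4d\}$ that have one or three elements. For each of them, let
\[
\psi_Z(t)=(-1)^{\#\{z\in Z:\,z>t\}}\min\{h,\dist(t,Z)\},
\]
and define $F_Z$ on $T$ by
\[
F_Z(t)=
\begin{cases}
\big(G(t)-\zeta h\big)\dfrac{t-d}{d-h}, & d\le t\le2d-h,\\[2mm]
G(t)+\zeta\psi_Z(t), & 2d-h\le t\le4d+h,\\[1mm]
1-\big(1-G(t)-\zeta h\big)\dfrac{5d-t}{d-h}, & 4d+h\le t\le5d.
\end{cases}
\]
The function $\psi_Z$ is $1$-Lipschitz, equals $-h$ at $2d-h$, and equals $h$ at $4d+h$. So $F_Z$ is a Lipschitz and strictly increasing distribution function. The solutions of $F_Z(p)=G(p)$ are exactly the elements of $Z$.

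The maps $\tau_k$ of the theorem are the inverses of the finitely many functions $F_Z$. Choose $\epsilon$ and $N_0$ so that Lemma~\ref{lem:limit} holds for every $F_Z$ with $\eta=h$. We also require that every $F_Z$ give mass greater than $2\epsilon$ to each interval $[z-2h,z+2h]$ with $z$ in the grid, and that $L/N_0\le\epsilon$.

\subsubsection{The contradiction}

Fix $N\ge N_0$, a mechanism and $\omega$ as in the theorem. Let $t_i^Z=F_Z^{-1}(\omega_i)$, and suppose that the loss is at most $\epsilon$ at every profile $\mathbf t^Z$. Envy is at most $\alpha\le\epsilon$. Lemma~\ref{lem:limit} therefore gives a point $p(Z)\in Z$ such that
\[
|U_i(\mathbf t^Z)-V_{p(Z)}(t_i^Z)|\le h\qquad\text{for all }i.
\]

Let $p=p(Z)$, and suppose that $F_{Z'}$ agrees with $F_Z$ outside $J=[p-2h,p+2h]$. We claim that
\begin{equation}\label{eq:nojump}
|p(Z')-p|<d .
\end{equation}
The profiles $\mathbf t^Z$ and $\mathbf t^{Z'}$ satisfy the hypothesis of Lemma~\ref{lem:rearrange}, and by the choice of $\epsilon$ some agent $i$ has her type in $J$. Her utilities at the two profiles differ by at most $16(1+L)h$. They are within $3h$ of $V_p(p)$ and $V_{p(Z')}(p)$, respectively. So \eqref{eq:sep} gives $\kappa|p(Z')-p|\le(22+16L)h$, and \eqref{eq:nojump} follows from \eqref{eq:h}.

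Start from $Z=\{2d,3d,4d\}$. If $p(Z)\ne4d$, let $f=4d$ and $I=[2d,3d]$. Otherwise, let $f=2d$ and $I=[3d,4d]$. In either case, $f$ is at distance $d$ from $I$, and
\begin{equation}\label{eq:state}
Z=\{p,q,f\}\quad\text{with }p,q\in I\text{ distinct and }p=p(Z).
\end{equation}

Given any $Z$ satisfying \eqref{eq:state}, define $Z'$ as follows. If $|p-q|>h$, move $p$ one grid step toward $q$. If $|p-q|=h$, delete both points and let $Z'=\{f\}$. In both cases $\psi_{Z'}=\psi_Z$ outside $[p-2h,p+2h]$, so \eqref{eq:nojump} implies that $p(Z')\ne f$. In the first case, $Z'$ again satisfies \eqref{eq:state}, and its two points in $I$ are closer by $h$. The second case must therefore occur within $n$ steps. But then $p(Z')\in Z'=\{f\}$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

We first construct allocation rules for the large economy that depend smoothly on the prior. We then turn them into finite mechanisms. Let $H=\{z\in\R^{\bun}:\sum_sz_s=0\}$, and let $\Pi$ be the orthogonal projection of $H$ onto the orthogonal complement of $H\cap\ker R$ in $H$. For $z\in H$ we have $R\Pi z=Rz$, and $\Pi z=0$ if and only if $Rz=0$.

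Our first lemma collects the standard properties of the pseudomarket.

\begin{lemma}\label{lem:market}
The function $v$ is continuous, and $\Eq$ has nonempty values and a compact graph. Suppose that $\mu$ has unique favorites and $p\in\Eq(\mu)$. If $\mu_{u^N}\to\mu$, and the implementable profiles $x^N$ satisfy
\[
\liminf_N\ \min_i\,[u_i^N\cdot x_i^N-v(u_i^N,p)]\ge0,
\]
then their loss converges to zero.
\end{lemma}

\begin{proof}
Some lottery satisfies the budget constraint strictly. If $|p|<1$, then $\bar x$ does, since $p\cdot\bar x=0$. If $|p|=1$, then $p$ has a negative coordinate, since $\bar x$ is strictly positive. Thus $\Bud$ is a continuous correspondence, $v$ is continuous, and the set of triples $(u,x,p)$ with $x$ optimal for $u$ in $\Bud(p)$ is closed. Taking weak limits of the distributions $\nu$ shows that the graph of $\Eq$ is closed, and hence compact.

Fix $\mu$. Let $Q(p)$ be the set of means $\int x\,d\nu$, where $\nu$ has first marginal $\mu$ and is concentrated on optimal choices at $p$. This correspondence has nonempty convex values and a closed graph. Kakutani's theorem gives $p\in P$ and $z\in Q(p)$ such that $p$ maximizes $p'\cdot z$ over $p'\in P$. If $z$ were not orthogonal to $E$, we would have $|p|=1$ and $p\cdot z>0$, in violation of the budget constraint. So $z$ is orthogonal to $E$, which means that $Rz=\sigma$.

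For the last assertion, let $c(u)=1-|p|$ if $v(u,p)<1$. If $v(u,p)=1$ and $u$ has a unique favorite bundle, let $c(u)$ be the price of that bundle. Any lottery with $u\cdot x\ge v(u,p)$ costs at least $c(u)$. In the first case, this is because a cheaper lottery could be mixed with a favorite bundle to give an affordable improvement. In the second case, the lottery must be the favorite bundle itself. A lottery with $u\cdot x>v(u,p)$ is unaffordable and costs more than $c(u)$. Equilibrium lotteries cost exactly $c(u)$, so $\int c\,d\mu=0$.

Let $\hat x^N$ attain the maximum in the definition of the loss. Along any subsequence, the empirical distributions of $(u_i^N,\hat x_i^N)$ have a limit point $\hat\nu$. It has first marginal $\mu$, and satisfies $R\int x\,d\hat\nu=\sigma$ and $u\cdot x\ge v(u,p)$ almost everywhere. Then $\int p\cdot x\,d\hat\nu=0=\int c\,d\mu$, which forces $u\cdot x=v(u,p)$ almost everywhere. Along the corresponding subsequence, the upper limit of the loss is at most $\int(u\cdot x-v(u,p))\,d\hat\nu=0$.
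\end{proof}

A \df{choice rule} is a Lipschitz map $D:\U\to\Delta$ such that $u\cdot D(u)\ge u\cdot D(u')$ for all $u,u'$. Choice rules form a convex set. Define the error of $D$ at $(\mu,p)$ by
\[
\mathrm{err}(D;\mu,p)=\Big\lVert\Pi\Big(\int D\,d\mu-\bar x\Big)\Big\rVert+\max_{u\in\U}\,[v(u,p)-u\cdot D(u)]_+ .
\]
It is convex in $D$ and continuous in $(\mu,p)$. The next lemma shows that choice rules can imitate any equilibrium, even if many agents are indifferent among several lotteries.

\begin{lemma}\label{lem:smooth}
If $p\in\Eq(\mu)$ and $\epsilon>0$, some choice rule has $\mathrm{err}(D;\mu,p)<\epsilon$.
\end{lemma}

\begin{proof}
Let $\nu$ be an equilibrium distribution and $z=\int x\,d\nu$, so that $\Pi(z-\bar x)=0$. Let $\mathcal D$ be the convex set of choice rules with $u\cdot D(u)\ge v(u,p)-\epsilon/2$ for all $u$. It suffices to show that $z$ is in the closure of $\{\int D\,d\mu:D\in\mathcal D\}$. By separation, it is enough to prove that $\sup_{D\in\mathcal D}w\cdot\int D\,d\mu\ge w\cdot z$ for every $w\in\R^{\bun}$.

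Fix $w$ and $\delta>0$. Let $\phi(x)=c+w\cdot x-\delta|x|^2$, with $c$ so large that $\phi\ge0$ on $\Delta$. Let $\tilde u$ be the orthogonal projection of $u$ on $H$. Then $|\tilde u|\ge1/2$ on $\U$. For $\eta>0$, let $x_\eta(u)$ maximize $u\cdot x+\eta|\tilde u|\phi(x)$ over $\Bud(p)$. This point is the Euclidean projection of $(w+u/(\eta|\tilde u|))/(2\delta)$ on $\Bud(p)$, so it is Lipschitz in $u$. Put
\[
\widetilde D(u)=x_\eta(u)+\eta\,\phi(x_\eta(u))\,\tilde u/|\tilde u| .
\]
By the Cauchy--Schwarz inequality and $\phi\ge0$,
\[
u\cdot\widetilde D(u')\le u\cdot x_\eta(u')+\eta|\tilde u|\,\phi(x_\eta(u'))\le u\cdot\widetilde D(u).
\]
Also, $u\cdot\widetilde D(u)\ge v(u,p)$. If $x$ is optimal for $u$ in $\Bud(p)$, then the definition of $x_\eta$ gives $\phi(x_\eta(u))\ge\phi(x)$, and hence $w\cdot x_\eta(u)\ge w\cdot x-\delta$.

For small $\eta$, the map $D=(1-\sqrt\eta)\widetilde D+\sqrt\eta\,\bar x$ takes values in $\Delta$ and belongs to $\mathcal D$. It satisfies $w\cdot\int D\,d\mu\ge w\cdot z-\delta-O(\sqrt\eta)$. Let $\eta\to0$ and then $\delta\to0$.
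\end{proof}

To choose among equilibria we use two classical results. The first is the selection theorem of \citet{KRN}, in the following form. Suppose that a correspondence from a metric space to a complete separable metric space has nonempty closed values, and that the set of points whose value meets $O$ is $F_\sigma$ for every open $O$. Then it has a selection under which the preimage of every open set is $F_\sigma$. The second says that a real function on a metric space with this last property is a pointwise limit of continuous functions \citep[Theorem~24.10]{Kechris}.

Write $\gamma=\min_s\bar x_s>0$.

\begin{lemma}\label{lem:rules}
There are a selection $p(\mu)\in\Eq(\mu)$ and Lipschitz maps $\Phi_n:\U\times\M\to\Delta$, $n\ge1$, such that for every $\mu$:
\begin{enumerate}
\item $\Phi_n(\cdot,\mu)$ is a choice rule, and all its coordinates are at least $\gamma/n$;
\item $R\int\Phi_n(u,\mu)\,d\mu(u)=\sigma$;
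\item $\liminf_n\min_u[u\cdot\Phi_n(u,\mu)-v(u,p(\mu))]\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For open $O\subseteq P$, the set $\{\mu:\Eq(\mu)\cap O\neq\varnothing\}$ is the projection of a $\sigma$-compact subset of the graph of $\Eq$. It is therefore $F_\sigma$. Apply the two results just quoted, the second to each coordinate, and project on $P$. We obtain a selection $p(\cdot)$ and continuous maps $f_n:\M\to P$ with $f_n(\mu)\to p(\mu)$ for every $\mu$.

By Lemma~\ref{lem:smooth} and compactness, for each integer $j$ there are finitely many choice rules such that, at every point of the graph of $\Eq$, one of them has error below $1/j$. List the rules obtained for all $j$ as $D_1,D_2,\dots$.

Fix $n$, and write $e_k(\mu)=\mathrm{err}(D_k;\mu,f_n(\mu))$. The open sets
\[
O_k=\{\mu:\ e_k(\mu)<\min\nolimits_{l\le n}e_l(\mu)+1/n\},\qquad k\le n,
\]
cover the compact metric space $\M$. Take a Lipschitz partition of unity $(\lambda_k)$ with $\lambda_k=0$ outside $O_k$. Define
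\[
D^n(u,\mu)=\sum_{k\le n}\lambda_k(\mu)D_k(u),\qquad
b_n(\mu)=\Pi\Big(\int D^n(u,\mu)\,d\mu(u)-\bar x\Big),
\]
and
\[
\Phi_n(u,\mu)=\bar x+\theta_n(\mu)\big[D^n(u,\mu)-\bar x-b_n(\mu)\big],\qquad
\theta_n(\mu)=\frac{(1-1/n)\,\gamma}{\gamma+\norm{b_n(\mu)}} .
\]
These maps are Lipschitz. Each coordinate of $\Phi_n$ is at least $(1-\theta_n)\gamma-\theta_n\norm{b_n}=\gamma/n$, and the coordinates sum to one. Scaling and translating preserve the inequalities that define a choice rule, so (1) holds. Property (2) follows from $R\Pi=R$ on $H$.

For (3), fix $\mu$. For each $l$, we have $\mathrm{err}(D_l;\mu,f_n(\mu))\to\mathrm{err}(D_l;\mu,p(\mu))$, and the infimum of these limits over $l$ is zero. Hence $\min_{l\le n}\mathrm{err}(D_l;\mu,f_n(\mu))\to0$. By the definition of $O_k$ and convexity, $\mathrm{err}(D^n(\cdot,\mu);\mu,f_n(\mu))\to0$. It follows that $b_n(\mu)\to0$ and $\theta_n(\mu)\to1$. Since $v(\cdot,f_n(\mu))\to v(\cdot,p(\mu))$ uniformly, (3) follows.
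\end{proof}

Lotteries that exhaust the supply in expectation need not be implementable. The last lemma shows that they are, provided that every bundle has a small positive probability.

\begin{lemma}\label{lem:implement}
There is a constant $c_R$, depending only on $R$, with the following property. Suppose that $(N,B)$ admits a feasible allocation. If $x\in\Delta^N$ satisfies $\sum_iRx_i=B$ and $x_{is}\ge c_R/N$ for all $i,s$, then $x$ is implementable.
\end{lemma}

\begin{proof}
The rational subspace $H\cap\ker R$ has a basis of integer vectors $g_1,\dots,g_r$. Let $c_R=\sum_l\norm{g_l}$. Let $y^0$ count the bundles in some feasible allocation, and let $\bar y=\sum_ix_i$. Then $\bar y=y^0+\sum_la_lg_l$ for some real numbers $a_l$. Round each $a_l$ up or down at random, preserving its mean. This gives a random integer vector $y$ with mean $\bar y$, with $\sum_sy_s=N$ and $Ry=B$, and with $\norm{y-\bar y}\le c_R$.

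Given $y$, the vectors $x_i+(y-\bar y)/N$ are lotteries that sum to $y$. By the Birkhoff--von Neumann theorem, they are the marginals of a lottery over allocations in which exactly $y_s$ agents receive each bundle $s$. These allocations are feasible. Averaging over $y$ gives the marginals $x_i$.
\end{proof}

\subsubsection{Definition of the mechanisms}

The vectors $B_N/N-\sigma$ belong to $R(H)$ and converge to zero. So there are $\delta_N\in H$ with $R\delta_N=B_N/N-\sigma$ and $\delta_N\to0$. Let $\mu_{-ij}$ be the empirical distribution of the reports of the agents other than $i$ and $j$. For an index $n=n(N)$ to be chosen, define
\begin{align*}
x_i^{\mathrm{EF}}(u)&=\delta_N+\Phi_n(u_i,\mu_u),\\
x_i^{\mathrm{SP}}(u)&=\delta_N+\frac1{N-1}\sum_{j\ne i}\Big[\Phi_n(u_i,\mu_{-ij})-\Pi\big(\Phi_n(u_j,\mu_{-ij})-\bar x\big)\Big].
\end{align*}
Let $C_n\ge1$ be a Lipschitz constant for $\Phi_n$. In the estimates below, the implied constants do not depend on $n$, $N$ or the profile.

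\subsubsection{Feasibility}

Property (2) of Lemma~\ref{lem:rules} gives $\sum_iRx_i^{\mathrm{EF}}=B_N$. In $x_i^{\mathrm{SP}}$, applying $R$ to the summand for $j$ gives
\[
R\Phi_n(u_i,\mu_{-ij})-R\Phi_n(u_j,\mu_{-ij})+\sigma .
\]
The first two terms cancel against those for the pair $(j,i)$. So $\sum_iRx_i^{\mathrm{SP}}=B_N$ as well.

Property (2) also gives $\sum_j\Pi(\Phi_n(u_j,\mu_u)-\bar x)=0$. Since $\rho(\mu_{-ij},\mu_u)\le2/N$, we obtain
\begin{equation}\label{eq:close}
\norm{x_i^{\mathrm{SP}}(u)-x_i^{\mathrm{EF}}(u)}=O(C_n/N).
\end{equation}
In both mechanisms, therefore, the coordinates of each lottery sum to one and are at least $\gamma/n-\norm{\delta_N}-O(C_n/N)$. For fixed $n$ and all large $N$, Lemma~\ref{lem:implement} shows that the outcomes are implementable at every profile.

\subsubsection{Envy and incentives}

Under $x^{\mathrm{EF}}$, all agents are served by the same translated choice rule, so there is no envy. A false report $u_i'$ moves $\mu_u$ by at most $\norm{u_i-u_i'}/N$. It would bring no gain if the distribution were held fixed. Hence the gain is $O(C_n\norm{u_i-u_i'}/N)$.

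Write $x_i^{\mathrm{SP}}(u)=X(u_i;u_{-i})$, where $X$ is symmetric in the reports of the others. The map $X(\cdot\,;u_{-i})$ is a translate of an average of choice rules, so the mechanism is strategy-proof. The list $u_{-j}$ is obtained from $u_{-i}$ by replacing the entry $u_j$ with $u_i$. This replacement changes one of the $N-1$ summands by $O(C_n\norm{u_i-u_j})$, and each of the others by $O(C_n\norm{u_i-u_j}/N)$. Therefore
\begin{align*}
u_i\cdot x_j^{\mathrm{SP}}(u)=u_i\cdot X(u_j;u_{-j})&\le u_i\cdot X(u_j;u_{-i})+O(C_n\norm{u_i-u_j}/N)\\
&\le u_i\cdot x_i^{\mathrm{SP}}(u)+O(C_n\norm{u_i-u_j}/N).
\end{align*}

\subsubsection{Efficiency}

For each fixed $n$, three conditions hold for all large $N$: the outcomes are implementable, the two coefficients $O(C_n/N)$ just obtained are at most $L_N/N$, and $C_n\le\sqrt{\log N}$. We can thus choose $n(N)\to\infty$ so that all three hold for all large $N$. For the finitely many remaining values of $N$, let both mechanisms permute a fixed feasible allocation uniformly at random, which is strategy-proof and envy-free.

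Suppose that $\rho(\mu_{u^N},\mu)=O(1/\log N)$. By \eqref{eq:close} and the bound on $C_n$, both mechanisms satisfy
\[
\max_i\norm{x_i(u^N)-\Phi_{n(N)}(u_i^N,\mu)}\to0 .
\]
Part (1) of the theorem now follows from property (3) of Lemma~\ref{lem:rules}, and part (2) follows from Lemma~\ref{lem:market}.

Finally, let types be drawn independently from $\mu$. Partition $\U$ into at most $(1+\log N)^m$ Borel sets of diameter at most $1/\log N$. By Hoeffding's inequality, the probability that the frequency of some set differs from its mass by more than $N^{-1/3}$ is at most $2(1+\log N)^m\exp(-2N^{1/3})$. These probabilities are summable. Almost surely, for all large $N$,
\[
\rho(\mu_{u^N},\mu)\le\frac1{\log N}+(1+\log N)^mN^{-1/3}=O(1/\log N).
\]
This completes the proof.\qed

\end{document}
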